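\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\widehat{CH}{}}
\newcommand{\Pic}{\widehat{\mathrm{Pic}}_{\B}}
\newcommand{\adeg}{\widehat{\deg}}
\newcommand{\am}{\mathrm{a}}
\newcommand{\ov}{\overline}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newcommand{\fin}{$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title{A functorial extension of Bost's intersection theory to arithmetic varieties of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

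\begin{document}

\begin{abstract}
On arithmetic surfaces, Bost's $L^2_1$ arithmetic Chow groups have pull-backs, push-forwards and a projection formula, by a theorem of Menares. We extend both the groups and the theorem to every dimension. For divisors, taken up to birational modification, the result holds for all generically finite morphisms. In arbitrary codimension we obtain arithmetic Chow rings which are functorial for morphisms that are finite on the generic fiber, and this condition is necessary. The underlying family of Banach spaces of currents is self-dual, hence maximal, and it attains the best possible exponent in the H\"older scale. We also show that a largest space of Green functions does not exist beyond the case of surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\X$ be an arithmetic variety: an integral scheme, projective and flat over $\mathbb Z$, of Krull dimension $N=n+1\ge2$. We write $X$ both for its generic fiber and for its set of complex points. When $\X$ is regular, Gillet and Soul\'e \cite{GS} intersect pairs $(Z,g)$ made of a cycle and a current such that $dd^cg+\delta_Z$ is smooth. If two such currents are modified by forms $u$ and $v$, their product is modified by terms linear in $u$ or $v$, and by the star product
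\begin{equation}\label{star}
u*v=u\wedge dd^cv .
\end{equation}
Direct images under ramified maps destroy smoothness. A covariant theory must therefore let $u$ and $v$ range over larger spaces, on which \eqref{star} still has to make sense.

For $n=1$, Bost \cite{Bost} took the Sobolev space $L^2_1$. Modulo locally constant functions it is its own dual under $\int u*v$, so it cannot be enlarged. Menares (\cite{Men}, Theorem 1.1) proved that the resulting groups have pull-backs, push-forwards and a projection formula for generically finite morphisms, a fact he reports was already known to Bost. He also noted that no optimal theory of this kind was available for $n\ge2$.

Several extensions of the smooth theory exist in higher dimension. Arbitrary currents have direct images, but give only a module over the Gillet--Soul\'e ring (\cite{KM}, \cite{BFL}). Moriwaki \cite{Mor98} multiplies two classes of Sobolev regularity, but the product lies in that module and cannot be multiplied by a third such class. Products of any number of factors exist for the log-log singularities of Burgos, Kramer and K\"uhn \cite{BKK}, for integrable and finite energy metrics on line bundles (\cite{Zhang}, \cite{YZ}, \cite{BK}, \cite{CG}), and for Gao's integrable cycles \cite{Gao}. In these theories, as in the functorial theory of Bost and Charles for surfaces \cite{BC}, the Laplacian of a Green function is a measure. None of them gives all of $L^2_1$ when $n=1$.

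In this paper we construct a theory which does, and which remains maximal and functorial in every dimension. For $X$ smooth and $1\le p\le N$, let $E^p(X)$ be the space of smooth real forms of type $(p-1,p-1)$. Let $\widetilde D^p(X)$ be the space of real currents of that type, modulo $\mathrm{Im}\,\partial+\mathrm{Im}\,\bar\partial$.

\begin{thm}\label{spaces}
To every smooth projective variety $X$ of dimension $n$ over $\Q$ are attached Banach spaces $\B^p(X)\subset\widetilde D^p(X)$, in which smooth forms are dense, with the following properties.
\begin{enumerate}
\item The star product extends continuously to $\B^p(X)\times\B^q(X)\to\B^{p+q}(X)$. The wedge product with a closed smooth real $(r,r)$-form maps $\B^p(X)$ continuously to $\B^{p+r}(X)$.
\item The space $\B^1(X)$ is a birational invariant. It is contained in $L^2_1(X)$, with equality if $n=1$.
\item Maximality: let $V^p\supset\B^p(X)$, $1\le p\le n$, be Banach spaces continuously included in $\widetilde D^p(X)$, in which smooth forms are dense. If $\int u*v$ extends continuously to each $V^p\times V^{N-p}$, then $V^p=\B^p(X)$ for all $p$.
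\item The space $\B^p(X)$ contains the forms of Besov class $B^{2-2p/N}_{\infty,N/p}$ and the pre-log-log forms along any strict normal crossing divisor defined over $\Q$. The space $\B^1(X)$ contains the continuous quasi-plurisubharmonic functions.
\end{enumerate}
\end{thm}

A \emph{$\B$-Green current} is the sum of a Green current in the sense of Gillet and Soul\'e and an element of $\B^p(X)$. Cartier divisors on birational models of $\X$, equipped with $\B$-Green functions, give a group $\Pic(\X)$ with intersection numbers $x_0\cdots x_n\in\R$. If $\X$ is regular, cycles on $\X$ with $\B$-Green currents give a graded ring $\CH^*_\B(\X)$. Both are taken with rational coefficients and are defined in Section \ref{groups}. For $n=1$, the next two statements come down to the theorem of Menares (cf. Remark \ref{surfaces}).

\begin{thm}\label{divisors}
Let $\varphi:\X\to\Y$ be any generically finite morphism of arithmetic varieties.
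\begin{enumerate}
\item Inverse and direct images of divisors and functions define homomorphisms
\[
\varphi^*:\Pic(\Y)\to\Pic(\X),\qquad \varphi_*:\Pic(\X)\to\Pic(\Y).
\]
\item Projection formula: $x\cdot\varphi^*y_1\cdots\varphi^*y_n=\varphi_*x\cdot y_1\cdots y_n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{cycles}
Let $\varphi:\X\to\Y$ be a generically finite morphism of regular arithmetic varieties, and let $f:X\to Y$ be its generic fiber.
\begin{enumerate}
\item The rule $(Z,g)\mapsto(\varphi_*Z,f_*g)$ defines a map $\varphi_*:\CH^*_\B(\X)\to\CH^*_\B(\Y)$ if and only if $f$ is finite.
\item In that case the Gillet--Soul\'e pull-back extends to a ring homomorphism $\varphi^*:\CH^*_\B(\Y)\to\CH^*_\B(\X)$, and $\varphi_*(x\cdot\varphi^*y)=\varphi_*x\cdot y$ for all $x,y$.
\end{enumerate}
\end{thm}

The maximality in Theorem \ref{spaces} concerns the whole family $(\B^p)$; we do not claim it for $\B^1$ taken alone. To compare $\B^1$ with other spaces of functions, call \emph{intersection space} a Banach space $V\supset C^\infty(X)$, continuously included in the distributions, such that
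\[
I(u_0,\dots,u_n):=\int_Xu_0\,dd^cu_1\wedge\dots\wedge dd^cu_n
\]
is bounded by $C\prod\|u_j\|_V$ on smooth functions.

\begin{thm}\label{limits}
\begin{enumerate}
\item If a Besov space $B^s_{\infty,r}(X)$ lies in some intersection space, then it lies in $\B^1(X)$. This happens exactly when $s>2n/N$, or $s=2n/N$ and $r\le N$.
\item If $n\ge2$, no intersection space contains all the others.
\end{enumerate}
\end{thm}

The main issue is to find a substitute for the Dirichlet norm. We measure forms against the curvatures of all arithmetically nef line bundles of bounded degree, on all covers of $\X$ at once. The arithmetic Siu inequality makes the resulting norm functorial. Interpolating between this norm and its dual makes proper subvarieties negligible, which takes care of ramification. A last step makes the norm self-dual.

Some of these ideas come from elsewhere. Birationally invariant norms controlled by Siu's inequality are due to Dang and Favre \cite{DF}, for numerical classes. Bounding derivatives by positive closed currents goes back to Dinh and Sibony \cite{DS}. For $n=1$, Bost had suggested removing the branch locus by a density theorem (see \cite{Men}, Section 2.2). The interpolation is the $J$-method of Lions and Peetre (see \cite{BL}), and the averaging used in the middle degree imitates Dress \cite{Dress}. The oscillating functions of Section \ref{sharp} are modeled on those used for the real Hessian in \cite{BJ}.

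\section{Functoriality in the spaces $\B^p$}

We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $p'=N-p$. Varieties are integral, generically finite morphisms are dominant, and $C$ denotes constants that may change from line to line.

\subsection{Test metrics}

Hermitian line bundles are $\Q$-line bundles, written additively, on arithmetic varieties with smooth generic fiber. Their metrics are smooth and invariant under the complex conjugation $F_\infty$. Such a bundle $\ov L$ is \emph{nef} if its curvature $c_1(\ov L)$ is semipositive and its degree on every integral closed subscheme of dimension one is nonnegative. We use two known facts about nef bundles $\ov L,\ov H,\ov L_1,\dots,\ov L_n$.

First, effective divisors have nonnegative height with respect to $\ov L_1,\dots,\ov L_n$ (\cite{Mor00}, Proposition 2.3). Hence, for a nonzero global section $s$ of any $\ov A$,
\begin{equation}\label{effective}
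\ov A\cdot\ov L_1\cdots\ov L_n\ \ge\ \int-\log\|s\|\;c_1(\ov L_1)\wedge\dots\wedge c_1(\ov L_n).
\end{equation}
Second, if $c>0$ is rational and $c\,\ov H^N>N\,\ov L\cdot\ov H^n$, then a multiple of $c\ov H-\ov L$ has a nonzero section of supremum norm at most $1$ (\cite{Yuan}, Theorem 2.2; \cite{Mor09}, Theorem 5.6). By \eqref{effective}, an intersection number of nef bundles does not decrease when a factor $\ov L$ is replaced by $c\ov H$. In particular,
\begin{equation}\label{siu}
\ov A\cdot\ov L^n\le c^n\,\ov A\cdot\ov H^n\qquad\text{for every nef }\ov A .
\end{equation}

A \emph{polarization} is a nef $\ov H$ with $H$ ample, $c_1(\ov H)$ K\"ahler and $\ov H^N>0$. An example is $\mathcal O(1)$ with a small multiple of the Fubini--Study metric. Fix $\X$ with smooth generic fiber, a polarization $\ov H$ with curvature $\omega$, and an algebraic closure $\Omega$ of $\Q(X)$.

A \emph{cover} is a generically finite morphism of arithmetic varieties $\Zc\to\X$, with $Z$ smooth, together with a $\Q(X)$-embedding of $\Q(Z)$ in $\Omega$. Covers form a directed system, by resolution of singularities on the generic fiber. We identify forms and line bundles with their pull-backs. Integrals and intersection numbers on a cover are divided by its degree, so that they respect this identification.

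\begin{defn}
A \emph{test metric} is a form $T=c_1(\ov H+\ov L)$, where $\ov L$ is nef on some cover and $\ov L\cdot\ov H^n\le1$. A \emph{weight} on a cover $\Zc$ is a function $\ell=-\log\|s\|^2\ge1$, where $s$ is a nonzero section over $\Q$ of a line bundle on $Z$, and the metric is smooth and $F_\infty$-invariant.
\end{defn}

A test metric is positive on a dense Zariski open set. The arithmetic mean of finitely many test metrics is a test metric. The constant $1$ is a weight.

\begin{lem}\label{metrics}
Let $\ell$ be a weight and $\omega_Z$ a K\"ahler form on a cover $\Zc$.
\begin{enumerate}
\item We have $\int\ell\,T^n\le C_\ell$ for all test metrics $T$.
\item There are test metrics $T_t$, for $t\ge1$, and a constant $C$ independent of $t$, such that $\omega_Z\le CT_t$ everywhere and $d\ell\wedge d^c\ell\le Ct^2T_t$ on $\{\ell\le2t\}$.
\item Let $\ov H'$ be a polarization of $\Zc$. There is $C$ such that every test metric for $(\X,\ov H)$ is at most $C$ times a test metric for $(\Zc,\ov H')$, and conversely.
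\end{enumerate}
\end{lem}

\pf (1) Choose a nonzero section $s'$ of a very ample bundle $A$ on $\Zc$ whose divisor is at least that of $s$ on $Z$. Give $A$ a Fubini--Study metric, scaled down so that $\ell\le-\log\|s'\|^2$. Then $\ov A$ is nef, and \eqref{effective} and \eqref{siu} give
\[
\int\ell\,T^n\le2\,\ov A\cdot(\ov H+\ov L)^n\le C\,\ov A\cdot\ov H^n .
\]

(2) Let $\kappa\ge0$ be smooth and convex on $[0,\infty)$, with $\kappa''\ge1$ on $[0,2]$ and $\kappa=0$ on $[3,\infty)$. The function $\kappa(\ell/t)$ is smooth on $Z$, and
\[
dd^c\kappa(\ell/t)=t^{-2}\kappa''(\ell/t)\,d\ell\wedge d^c\ell+t^{-1}\kappa'(\ell/t)\,\gamma ,
\]
where $\gamma$ is the curvature of the metric defining $\ell$. Take a polarization $\ov A$ of $\Zc$ with $c_1(\ov A)\pm(\sup|\kappa'|)\gamma\ge\omega_Z$. Multiply its norm by $e^{-\kappa(\ell/t)/2}$ to get $\ov A_t$. Then
\[
c_1(\ov A_t)\ge\omega_Z+t^{-2}\kappa''(\ell/t)\,d\ell\wedge d^c\ell .
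\]
Since $\kappa\ge0$, the bundle $\ov A_t$ is nef. Since $\kappa$ is bounded, $\ov A_t\cdot\ov H^n\le m$ for a positive integer $m$ independent of $t$. We take $T_t=c_1(\ov H+\ov A_t/m)$.

(3) If $\ov L$ is nef and $\ov L\cdot\ov H^n\le1$, then \eqref{siu} bounds $(\ov H+\ov L)\cdot(\ov H')^n$ by a fixed positive integer $m$. So $c_1(\ov H'+(\ov H+\ov L)/m)$ is a test metric for $(\Zc,\ov H')$. Inequality \eqref{siu} only needs $\ov H$ to be nef with $\ov H^N>0$, so the roles of $\ov H$ and $\ov H'$ can be exchanged. \fin

\subsection{A self-dual seminorm}\label{seminorm}

Let $E^p=\varinjlim E^p(Z)$, the limit being taken over all covers. For $1\le p\le n$, $u\in E^p$ and $v\in E^{p'}$, put $\langle u,v\rangle=\int u*v$. By Stokes' formula, $\langle u,v\rangle$ and $\langle u*v,w\rangle$ are symmetric in all their arguments. Given seminorms $M$ on $E^1,\dots,E^n$, we put
\[
M^\vee(u)=\sup\{|\langle u,v\rangle| : v\in E^{p'},\ M(v)\le1\},\qquad u\in E^p .
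\]
This operation reverses inequalities. We have $M^{\vee\vee}\le M$ and $M^{\vee\vee\vee}=M^\vee$.

Let $|\cdot|_T$ be the pointwise hermitian norm on forms defined by $T$, on the set where $T>0$. We put
\[
[u]_T=\sup\,\max\{|u|_T,\,|du|_T,\,|dd^cu|_T\},\qquad
\|u\|_0=\inf\sum_i[u_i]_{T_i},\qquad \|\cdot\|_1=\|\cdot\|_0^\vee .
\]
The infimum runs over finite decompositions $u=\sum u_i$ in $E^p$ and test metrics $T_i$. It is finite by Lemma \ref{metrics} (2). In the rest of this subsection, $\eta$ is a closed real $(r,r)$-form on a cover, and seminorms are evaluated in degrees $1,\dots,n$.

\begin{lem}\label{endpoints}
\begin{enumerate}
\item If $u$ vanishes outside $\{\ell\ge t\}$, then $\|u\|_1\le C_\ell\,t^{-1}\sup|u|_T$ for every test metric $T$. For all $u$, we have $\|u\|_1\le C\sup|u|_T$ and $\|u\|_1\le C\|u\|_0$.
\item We have $\|u*v\|_0\le C\|u\|_0\|v\|_0$ and $\|u*v\|_1\le C\min\{\|u\|_1\|v\|_0,\ \|u\|_0\|v\|_1\}$.
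\item We have $\|\eta\wedge u\|_i\le C_\eta\|u\|_i$ for $i=0,1$.
\end{enumerate}
\end{lem}

\pf Let $S$ be the mean of two test metrics $T$ and $T'$. Both are at most $2S$, so $|\cdot|_S\le C|\cdot|_T$ and $|\cdot|_S\le C|\cdot|_{T'}$. In (1), this gives
\[
|\langle u,v\rangle|\le C\sup|u|_T\,[v]_{T'}\int_{\{\ell\ge t\}}S^n ,
\]
and Lemma \ref{metrics} (1) bounds the integral by $C_\ell/t$. The general bounds are the case $\ell=t=1$.

As $dd^cv$ is closed, we also get $[u*v]_S\le C[u]_T[v]_{T'}$, and likewise with $\eta$ in place of $dd^cv$. This proves the assertions about $\|\cdot\|_0$. Those about $\|\cdot\|_1$ follow from the identities $\langle u*v,w\rangle=\langle u,v*w\rangle=\langle v,u*w\rangle$ and $\langle\eta\wedge u,v\rangle=\langle u,\eta\wedge v\rangle$. \fin

For $u\in E^p$, put $\theta=p/N$ and
\[
J_k(u)=4^{-k\theta}\max\{\|u\|_0,\,4^k\|u\|_1\},\qquad
M(u)=\inf\Big(\sum_{k\ge0}J_k(u_k)^{1/\theta}\Big)^{\theta},
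\]
where the infimum runs over finite decompositions $u=\sum_{k\ge0}u_k$. Then $M$ is a seminorm.

\begin{lem}\label{interpolation}
We have $M(u)\le C\|u\|_0^{1-\theta}\|u\|_1^{\theta}$, and
\[
M(\eta\wedge u)\le C_\eta M(u),\qquad M(u*v)\le CM(u)M(v),\qquad |\langle u,v\rangle|\le CM(u)M(v).
\]
\end{lem}

\pf For the first bound, use a single term, with $4^k$ comparable to $\|u\|_0/\|u\|_1$ (let $k\to\infty$ if $\|u\|_1=0$). The second follows from $J_k(\eta\wedge u_k)\le C_\eta4^{-kr/N}J_k(u_k)$.

Now let $u=\sum u_k\in E^p$ and $v=\sum v_l\in E^q$. Put $\sigma=q/N$, $\alpha_k=J_k(u_k)$, $\beta_l=J_l(v_l)$ and $m=\max(k,l)$. We apply Lemma \ref{endpoints} (2), with $\|\cdot\|_1$ on the factor of larger index. If $p+q\le n$, this gives
\[
J_m(u_k*v_l)\le C\,4^{-(m-k)\theta}\alpha_k\cdot4^{-(m-l)\sigma}\beta_l .
\]
If $p+q=N$, the same expression bounds $|\langle u_k,v_l\rangle|$. The sum of these expressions over the pairs with $\max(k,l)=m$ is at most $C\alpha'_m\beta'_m$, where
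\[
\alpha'_m=\sum_{k\le m}4^{-(m-k)\theta}\alpha_k,\qquad \beta'_m=\sum_{l\le m}4^{-(m-l)\sigma}\beta_l .
\]
The inequalities of H\"older and Young give $\|\alpha'\beta'\|_{\ell^{1/(\theta+\sigma)}}\le C\|\alpha\|_{\ell^{1/\theta}}\|\beta\|_{\ell^{1/\sigma}}$. This proves the last two bounds. \fin

We multiply $M$ by a constant, so that from now on $M^\vee\le M$.

\begin{prop}\label{selfdual}
There are seminorms $\|\cdot\|$ on $E^1,\dots,E^n$ such that:
\begin{enumerate}
\item $M^\vee\le\|\cdot\|\le M$ and $\|\cdot\|^\vee=\|\cdot\|$;
\item $\|u*v\|\le C\|u\|\,\|v\|$ and $\|\eta\wedge u\|\le C_\eta\|u\|$;
\item they are invariant under $F_\infty$ and $\mathrm{Gal}(\Omega/\Q(X))$, and they change to equivalent seminorms when $(\X,\ov H)$ is replaced by a polarized cover.
\end{enumerate}
\end{prop}

\pf (1) We take $\|\cdot\|=M^{\vee\vee}$ in degrees $p<N/2$ and $\|\cdot\|=M^\vee$ in degrees $p>N/2$. In these degrees, (1) follows from the formal properties of $\vee$.

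In degree $N/2$, put $M_0=M$ and $M_{j+1}=\frac12(M_j+M_j^\vee)$. We have
\[
|\langle u,v\rangle|\le\big(M_j(u)M_j^\vee(v)\cdot M_j^\vee(u)M_j(v)\big)^{1/2}\le M_{j+1}(u)M_{j+1}(v).
\]
By induction, $M_j^\vee\le M_{j+1}^\vee\le M_{j+1}\le M_j$. It follows that $M_{j+1}-M_{j+1}^\vee\le\frac12(M_j-M_j^\vee)$. So $M_j$ and $M_j^\vee$ have a common pointwise limit, which we take as $\|\cdot\|$. The displayed inequality gives $\|\cdot\|^\vee\le\|\cdot\|$ in the limit. Conversely, $\|\cdot\|^\vee\ge M_j^\vee$ for all $j$.

(2) By (1), it suffices to bound the symmetric forms $\langle u*v,w\rangle$ and $\langle\eta\wedge u,v\rangle$. We order their arguments by increasing degree. Note that a linear form $\langle\cdot,e\rangle$ which is bounded by $cM$ is bounded by $cM^{\vee\vee}$, since $M^\vee(e)\le c$.

In the first form, the three degrees are positive and add up to $N$, so $u$ and $v$ have degree less than $N/2$. Lemma \ref{interpolation} gives
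\[
|\langle u*v,w\rangle|\le M(u*v)M^\vee(w)\le CM(u)M(v)\|w\| .
\]
By the preceding remark we may replace $M(u)$ by $\|u\|$, and then $M(v)$ by $\|v\|$. The second form is treated in the same way if $u$ has degree less than $N/2$. Otherwise $r=0$ and both degrees are $N/2$. Multiplication by $\eta$ is then a self-adjoint operator of norm at most $C_\eta$ for $M$. By induction the same bound holds for every $M_j^\vee$ and $M_j$, hence for the limit.

(3) The Galois group permutes the covers and preserves the pairing and the set of test metrics. The involution $F_\infty$ preserves each $|\cdot|_T$, and preserves the pairing up to sign. This gives the invariance. A change of $(\X,\ov H)$ multiplies the pairing by a constant $c$. By Lemma \ref{metrics} (3), it changes $\|\cdot\|_0$, $\|\cdot\|_1$ and $M$ to equivalent seminorms. Multiplying the pairing by $c$ and $M$ by $\sqrt c$ multiplies $\|\cdot\|$ by $\sqrt c$, so we may assume $c=1$. Finally, a relation $C^{-1}M\le M'\le CM$ is preserved, with the same $C$, by $\vee$ and by averaging. \fin

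\subsection{The spaces $\B^p$}\label{construction}

Fix a smooth function $\rho:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For a generically finite morphism $f$, we say that a form on the source is \emph{$f$-unramified} if its support lies above a Zariski open set over which $f$ is finite and \'etale. The direct image of such a form is smooth.

\begin{lem}\label{density}
Let $f:Z\to X$ be the generic fiber of a cover of degree $d$, and let $1\le p\le n$.
\begin{enumerate}
\item Every $u\in E^p(Z)$ is a limit, simultaneously for $\|\cdot\|$ and in $L^1$, of $f$-unramified forms in $E^p(Z)$.
\item If $u$ is $f$-unramified, then $\|f_*u\|\le d\,\|u\|$.
\item For $u\in E^p(X)$, we have
\begin{equation}\label{duality}
\|u\|=\sup\{|\langle u,v\rangle| : v\in E^{p'}(X),\ \|v\|\le1\}.
\end{equation}
\end{enumerate}
\end{lem}

\pf (1) Let $U\subset X$ be a dense open set over which $f$ is finite and \'etale. Take a weight $\ell$ on $Z$ which is infinite outside $f^{-1}(U)$, and put $u_t=\rho(\ell/t)u$. Then $u-u_t$ is $f$-unramified, and $u_t\to0$ in $L^1$. By Lemma \ref{metrics} (2) and the Leibniz rule, $[u_t]_{T_t}$ is bounded. Hence $\|u_t\|_0\le C$, and $\|u_t\|_1\le C/t$ by Lemma \ref{endpoints} (1). Lemma \ref{interpolation} gives $\|u_t\|\le Ct^{-p/N}$.

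(2) In $E^p$, the form $f_*u$ is the sum of the $d$ Galois conjugates of $u$. Each of them has seminorm $\|u\|$.

(3) By self-duality, $\|u\|$ is the supremum over forms $v$ on all covers. By (1) we may restrict to $f$-unramified $v$. For these, $\langle u,v\rangle=\langle u,f_*v/d\rangle$ and $\|f_*v/d\|\le\|v\|$. \fin

We put $\|\cdot\|=0$ in degree $N$. Let $\eta_j$ be closed real forms on $X$ whose classes are a basis of $H^{p',p'}(X,\R)$.

\begin{defn}
The space $\B^p(X)$ is the separated completion of $E^p(X)$ for the seminorm
\[
\|u\|_X=\|u\|+\sum_j\Big|\int_Xu\wedge\eta_j\Big| .
\]
It is zero if $p\notin\{1,\dots,N\}$.
\end{defn}

By Hodge theory, a closed real $(p',p')$-form can be written $\eta=\sum c_j\eta_j+dd^cv$, where $c_j$ and $v$ depend continuously on $\eta$ in the $C^\infty$ topology. Since $\omega$ is a test metric, $\|v\|\le C\|v\|_{C^2}$. So, for some $k$,
\begin{equation}\label{periods}
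\Big|\int_Xu\wedge\eta\Big|\le C\,\|u\|_X\,\|\eta\|_{C^k}.
\end{equation}
Together with Proposition \ref{selfdual} (3), this shows that $\B^p(X)$ depends only on $X$, up to equivalence of norms.

The space $\widetilde D^p(X)$ is the dual of the space of closed real $(p',p')$-forms, and we give it the weak topology. Thus \eqref{periods} defines a continuous map $\B^p(X)\to\widetilde D^p(X)$. This map is injective. Indeed, \eqref{duality} extends to the completion by continuity, so an element which vanishes on the $\eta_j$ and on all $dd^cv$ has norm zero.

\medskip
\noindent\textbf{Proof} of Theorem \ref{spaces}, (1)--(3): By Proposition \ref{selfdual},
\[
\Big|\int_X(u*v)\wedge\eta_j\Big|=|\langle\eta_j\wedge u,v\rangle|\le C\|u\|\,\|v\| .
\]
With the same proposition and \eqref{periods}, this proves (1).

For a function $u$, put $Q(u)=\int du\wedge d^cu\wedge\omega^{n-1}=-\langle u\,\omega^{n-1},u\rangle$. Then $Q(u)\le C\|u\|^2$, and the Poincar\'e inequality gives $\B^1(X)\subset L^2_1(X)$. If $n=1$, then $|\langle u,v\rangle|^2\le Q(u)Q(v)\le CQ(u)\|v\|^2$. So \eqref{duality} gives $\|u\|^2\le CQ(u)$, and the two spaces coincide. Birational invariance is proved in Proposition \ref{functorial} below.

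In (3), the closed graph theorem gives $\|\cdot\|_{V^p}\le C\|\cdot\|_X$. By self-duality, $\|\cdot\|$ vanishes on closed forms. By Poincar\'e duality, we can therefore add a closed form to $v$ in \eqref{duality} so that $\|v\|_X=\|v\|$, without changing $\|v\|$ or $\langle u,v\rangle$. Hence $\|u\|\le C\|u\|_{V^p}$ for smooth $u$. The linear forms $\int u\wedge\eta_j$ are continuous on $V^p$. So the two norms are equivalent on smooth forms, which are dense in both spaces. \fin

\subsection{Pull-back and push-forward in the spaces $\B^p$}

From now on integrals have their usual normalization. The proof of the next lemma is given in the appendix.

\begin{lem}\label{classes}
Let $f:X\to Y$ be a finite surjective morphism of smooth projective varieties. Every class in $H^{r,r}(X,\R)$ contains a closed smooth real $(r,r)$-form $\eta$ such that $f_*\eta$ is smooth.
\end{lem}

\begin{prop}\label{functorial}
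Let $f:X\to Y$ be a generically finite morphism of smooth projective varieties over $\Q$.
\begin{enumerate}
\item The direct image of currents maps $\B^p(X)$ continuously to $\B^p(Y)$.
\item If $p=1$, or if $f$ is finite, the pull-back of forms extends continuously to $f^*:\B^p(Y)\to\B^p(X)$. For $p=1$ it is composition with $f$ almost everywhere, and it is an isomorphism if $f$ is birational.
\item Let $f$ be finite. Let $\eta$ on $X$ and $\xi$ on $Y$ be closed smooth real forms of types $(r,r)$ and $(r',r')$, with $f_*\eta$ smooth. Then $f^*$ respects the star product and the product with $\xi$, and
\[
f_*(u*f^*v)=f_*u*v,\qquad f_*(f^*\xi\wedge u)=\xi\wedge f_*u,\qquad f_*(\eta\wedge f^*v)=f_*\eta\wedge v .
\]
\end{enumerate}
\end{prop}

\pf After choosing models, $X$ is a cover of $Y$. By Proposition \ref{selfdual} (3), the seminorms $\|\cdot\|$ built from $X$ and from $Y$ are equivalent. The $f$-unramified forms are dense in $\B^p(X)$, by Lemma \ref{density} (1) if $p\le n$, and trivially if $p=N$.

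For such a form $u$, we have $\|f_*u\|\le C\|u\|$ by Lemma \ref{density} (2). For closed $\xi$, the integral $\int f_*u\wedge\xi=\int u\wedge f^*\xi$ is bounded by \eqref{periods}. So $f_*$ has a continuous extension. It agrees with the direct image of currents, since the latter is weakly continuous.

In (2), we can choose the forms $\eta_j$ on $X$ so that $f_*\eta_j$ is smooth. If $f$ is finite this is Lemma \ref{classes}. If $p=1$ they have top degree, and we take them $f$-unramified. Then $\int f^*v\wedge\eta_j=\int v\wedge f_*\eta_j$ is bounded by \eqref{periods}, so $\|f^*v\|_X\le C\|v\|_Y$. A convergent sequence in $\B^1$ has a subsequence converging almost everywhere, which identifies $f^*$ for $p=1$. If $f$ is birational, then $f_*$ is its inverse.

The identities in (3) hold when $v$ is smooth and $u$ is $f$-unramified, and they extend by continuity. \fin

\section{Functoriality in Arakelov theory}

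In this section, forms and currents of type $(r,r)$ satisfy $F_\infty^*u=(-1)^ru$, and $\B^p(X)$ denotes the corresponding subspace. By averaging, the results above apply to it. A Green current in the sense of \cite{GS} is said to be of \emph{smooth type}.

\subsection{The arithmetic Chow ring and the intersection of divisors}\label{groups}

Let $\X$ be regular. We define $\CH^p_\B(\X)$ as the group of pairs $(Z,g)$, with $Z$ a cycle of codimension $p$ and $g\in\widetilde D^p(X)$ a $\B$-Green current for $Z$, modulo the principal arithmetic cycles of \cite{GS}, and tensored with $\Q$.

Every class has the form $x_0+\am(u)$, with $x_0$ in the Gillet--Soul\'e group $\CH^p(\X)_\Q$, $u\in\B^p(X)$ and $\am(u)=(0,u)$. A class of currents with smooth $dd^c$ is smooth (\cite{GS}, Theorem 1.2.2). So the only ambiguity is to replace $(x_0,u)$ by $(x_0+\am(w),u-w)$ with $w$ smooth. Writing $\omega(x_0)=dd^cg+\delta_Z$ for $x_0=(Z,g)$, we put
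\begin{equation}\label{product}
(x_0+\am(u))\cdot(y_0+\am(v))=x_0y_0+\am\big(\omega(x_0)\wedge v+\omega(y_0)\wedge u+u*v\big).
\end{equation}
This is well defined, because $\am(w)y_0=\am(\omega(y_0)\wedge w)$ and $w*v=dd^cw\wedge v$ for smooth $w$. By density, the star product on $\bigoplus\B^p(X)$ is commutative, associative and linear over closed forms. So $\CH^*_\B(\X)$ is a commutative ring containing $\CH^*(\X)_\Q$. In degree $N$ the two groups agree, and we keep the usual map $\adeg$. For $n=1$, $\adeg(xy)$ is Bost's pairing.

Now let $\X$ be arbitrary. A \emph{model} of $\X$ is a normal arithmetic variety $\X'$ with smooth generic fiber and a birational morphism to $\X$. On each model, consider the pairs $(D,g)$ made of a Cartier divisor and a $\B$-Green function, modulo the pairs $(\mathrm{div}\,h,-\log|h|^2)$. By Proposition \ref{functorial} (2), these groups form a direct system. Its limit, tensored with $\Q$, is $\Pic(\X)$.

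Let $x_i=(D_i,g_i+u_i)$, for $0\le i\le n$, be given on one model, with $g_i$ of smooth type and curvature $\omega_i$. We put
\[
x_0\cdots x_n=(D_0,g_0)\cdots(D_n,g_n)+\frac12\sum_{\emptyset\ne S\subset\{0,\dots,n\}}\int\Big(\mathop{\ast}_{i\in S}u_i\Big)\wedge\bigwedge_{i\notin S}\omega_i .
\]
This is the classical intersection number (\cite{BGS}, Sections 2.3 and 3.2) when the $u_i$ are smooth, and it is continuous in the $u_i$. So it is symmetric, multilinear, and independent of the splittings and of the model.

\subsection{Pull-back, push-forward and the projection formula}\mbox{}

\medskip
\noindent\textbf{Proof} of Theorem \ref{divisors}: Every model of $\Y$ is dominated by a model of $\X$. So $\varphi^*$ is defined, by Proposition \ref{functorial} (2).

Let $x=(D,g)$ be given on a model $\X'$. We apply the flattening theorem (\cite{RG}, I.5.2.2), and then normalize the base and resolve its generic fiber. We obtain a model $\Y'$ and a birational modification $\X''\to\X'$ which is finite and flat over $\Y'$. Line bundles on semilocal schemes are trivial. So $\Y'$ is covered by open sets $U_i$ such that $D$ has an equation $s_i$ on the preimage of $U_i$ in $\X''$.

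The norms $\mathrm{Nm}(s_i)$ define a Cartier divisor $\varphi_*D$ on $\Y'$. Its formation commutes with passing to a higher model of $\Y$. It is determined by its associated cycle, which is the direct image of the cycle of $D$ from any model of $\X$ above $\X''$. So it is independent of the choices in the limit.

Let $f$ be the generic fiber of the map from such a model to $\Y'$. Let $(\chi_i)$ be an $F_\infty$-invariant partition of unity subordinate to the $U_i(\mathbb C)$. Then
\[
g_0=-\sum(\chi_i\circ f)\log|s_i|^2\qquad\text{and}\qquad f_*g_0=-\sum\chi_i\log|\mathrm{Nm}(s_i)|^2
\]
are Green functions of smooth type for $D$ and $\varphi_*D$. We have $g=g_0+u$ with $u\in\B^1$. By Proposition \ref{functorial} (1), $f_*g$ is a $\B$-Green function for $\varphi_*D$. The principal pair of $h$ is sent to that of $\mathrm{Nm}(h)$. This proves (1).

For (2), we may assume that the $y_i$ are given on $\Y'$. Both sides are continuous in $u$ and in the $\B^1$-parts of the $y_i$. So we may assume that $u$ is $f$-unramified and that the $y_i$ are of smooth type, with curvatures $\omega_i$. All the Green functions are then of smooth type. Writing $h$ for heights of cycles, the two sides are
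\[
h_{\varphi^*y_1,\dots,\varphi^*y_n}(D)+\frac12\int g\,f^*(\omega_1\wedge\dots\wedge\omega_n),\qquad
h_{y_1,\dots,y_n}(\varphi_*D)+\frac12\int f_*g\;\omega_1\wedge\dots\wedge\omega_n .
\]
The integrals are equal by the definition of $f_*$. The heights are equal by the projection formula for heights (\cite{BGS}, Sections 2.3 and 3.2). \fin

\noindent\textbf{Proof} of Theorem \ref{cycles}: Direct images are defined on the arithmetic Chow groups with arbitrary currents. There they satisfy
\begin{equation}\label{smoothprojection}
\varphi_*(x_0\cdot\varphi^*y_0)=\varphi_*x_0\cdot y_0
\end{equation}
for Gillet--Soul\'e classes $x_0$ and $y_0$ (\cite{BKK}, Section 6.2; see also \cite{BFL}, Section 2).

Suppose that $f$ is finite. By Lemma \ref{classes} and the $dd^c$-lemma, every class can be written $x=x_0+\am(u)$ with $f_*\omega(x_0)$ smooth. Then $\varphi_*x_0$ is a Gillet--Soul\'e class, with $\omega(\varphi_*x_0)=f_*\omega(x_0)$. By Proposition \ref{functorial} (1), $\varphi_*x=\varphi_*x_0+\am(f_*u)$ lies in $\CH^*_\B(\Y)$.

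For $y=y_0+\am(v)$ we put $\varphi^*y=\varphi^*y_0+\am(f^*v)$. This is a ring homomorphism, by \cite{GS}, Theorem 4.4.3, and Proposition \ref{functorial}. Formula \eqref{product} gives
\[
x\cdot\varphi^*y=x_0\cdot\varphi^*y_0+\am\big(\omega(x_0)\wedge f^*v+f^*\omega(y_0)\wedge u+u*f^*v\big).
\]
We apply \eqref{smoothprojection} to the first term and Proposition \ref{functorial} (3) to the others. The result is $\varphi_*x\cdot y$.

Conversely, suppose that $\varphi_*$ is defined. Let $g$ be a Green function of smooth type for an ample divisor $D$ on $X$. Then $f_*g=g'+u$, with $g'$ of smooth type for $f_*D$ and $u\in\B^1(Y)$. Let $h:W\to Y$ be a cover dominating the $d=\deg f$ conjugates of $X$, through maps $h_1,\dots,h_d:W\to X$. Then
\[
h^*u=\sum h_i^*g-h^*g'
\]
is a Green function of smooth type for $\Delta=\sum h_i^*D-h^*f_*D$. It lies in $\B^1(W)\subset L^2_1(W)$. Since $\log|z|$ is not locally $L^2_1$, we get $\Delta=0$. If $f$ contracted a curve, then $\Delta$ would have positive degree on any curve of $W$ mapped onto it by $h_1$. So $f$ is finite. \fin

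\begin{cor}
Let $\alpha,\beta:\Zc\to\X$ be surjective morphisms of regular arithmetic varieties which are finite on the generic fiber. The correspondence $\beta_*\alpha^*$ acts on every $\CH^p_\B(\X)$, and
\[
\adeg(\beta_*\alpha^*x\cdot y)=\adeg(x\cdot\alpha_*\beta^*y).
\]
\end{cor}

\pf By Theorem \ref{cycles}, both sides equal $\adeg(\alpha^*x\cdot\beta^*y)$. \fin

\begin{rem}\label{surfaces}
For $n=1$ the map $f$ is always finite, so Theorem \ref{cycles} is the theorem of Menares for regular surfaces, with rational coefficients. Normal surfaces are covered by Theorem \ref{divisors}, because their Weil divisors are $\Q$-Cartier \cite{MB}. The push-forward of \cite{Men} differs from ours by vertical divisors contracted in $\Y$, and these are orthogonal to the classes coming from $\Y$.
\end{rem}

\section{The size of the spaces $\B^p$}

\subsection{Examples of $\B$-Green currents}

This subsection proves Theorem \ref{spaces} (4). For smooth $u$ on $X$, we have $\|u\|_0\le C\|u\|_{C^2}$, and $\|u\|_1\le C\|u\|_{C^0}$ by Lemma \ref{endpoints} (1).

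\underline{Besov forms}: For $0<s<2$, the space $B^s_{\infty,r}$ consists of the sums $\sum_{k\ge0}u_k$ of smooth forms such that the sequence
\begin{equation}\label{besov}
2^{ks}\max\{\|u_k\|_{C^0},\,4^{-k}\|u_k\|_{C^2}\}
\end{equation}
lies in $\ell^r$, with the infimum of these $\ell^r$ norms as its norm (\cite{BL}, Chapters 3 and 6). For $s=2-2p/N$, the number $J_k(u_k)$ is at most a constant times \eqref{besov}. If also $r=N/p$, the series converges both in $\B^p(X)$ and uniformly. In particular, $\B^p(X)$ contains the $C^s$ forms for all $s>2-2p/N$.

\underline{Quasi-plurisubharmonic functions}: We claim that, for smooth $u$,
\begin{equation}\label{psh}
0\le u\le1,\quad dd^cu\ge-\omega\quad\Longrightarrow\quad\|u\|_0\le C .
\end{equation}
Indeed, $\phi=u+u^2$ satisfies $3\omega+dd^c\phi\ge(\omega+dd^cu)+2\,du\wedge d^cu$. Multiply the norm of $6\ov H$ by $e^{-(\phi+\phi\circ F_\infty)/2}$. This gives a nef bundle of bounded degree, and hence a test metric $T$ with $[u]_T\le C$.

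By Richberg's theorem (\cite{Dem}, Chapter I, Section 5), a continuous quasi-plurisubharmonic function is a uniform limit of smooth $u_k$ with $dd^cu_k\ge-C\omega$. By \eqref{psh} and Lemma \ref{interpolation}, $\|u_k-u_l\|\le C\|u_k-u_l\|_{C^0}^{1/N}$. So the limit lies in $\B^1(X)$.

\underline{Pre-log-log forms}: Let $\ell_i$ be weights for the components of the divisor $D$. Put
\[
\ell=\sum\ell_i,\qquad P=\omega+\sum\ell_i^{-2}\,d\ell_i\wedge d^c\ell_i .
\]
A smooth form $u$ on $X\setminus D$ is pre-log-log (\cite{BKK}, Section 7) if $|u|_P$, $|du|_P$ and $|dd^cu|_P$ are bounded by a constant times a power of $1+\log\ell$. Write
\[
u=(1-\rho(\ell/2))u+\sum_{k\ge1}u_k,\qquad u_k=\big(\rho(\ell/2^k)-\rho(\ell/2^{k+1})\big)u .
\]
The first term is smooth, and $u_k$ is supported in $\{2^k\le\ell\le2^{k+2}\}$. Let $S_k$ be the mean of the test metrics of Lemma \ref{metrics} (2), taken over all the $\ell_i$ and $t=1,2,4,\dots,2^{k+1}$. On the support of $u_k$ we have $P\le CkS_k$. As $[\rho(\ell/t)]_P$ is bounded, $[u_k]_{S_k}\le Ck^m$ for some $m$. Lemmas \ref{endpoints} and \ref{interpolation} give $\|u_k\|\le Ck^m2^{-kp/N}$. Lemma \ref{metrics} (1) gives $|\int u_k\wedge\eta|\le Ck^m2^{-k}\|\eta\|_{C^0}$ for every form $\eta$. So the series converges in $\B^p(X)$ and in $L^1$. \fin

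\begin{rem}
For $n\ge2$ our theory does not contain the finite energy theory of \cite{BK}, and this is forced by pull-backs. Near a rational point, put $t=-\log|z|^2$ and $u=-\sqrt t$. The energy of $u$ is finite, because $\int^\infty t^{-(n+1)/2}dt$ converges. On the blow-up of the point, its Dirichlet integral diverges like $\int^\infty t^{-1}dt$. The failure of birational invariance for finite energy classes was observed by Di Nezza \cite{DN}.
\end{rem}

\subsection{Obstructions to larger spaces}\label{sharp}\mbox{}

\medskip
\noindent\textbf{Proof} of Theorem \ref{limits}: Inclusions between the Banach spaces considered here are continuous, by the closed graph theorem.

(1) Put $s_0=2n/N$. By Theorem \ref{spaces}, $\B^1(X)$ is an intersection space containing $B^{s_0}_{\infty,N}$. In view of the inclusions between Besov spaces, it remains to show that $I$ is unbounded on $B^{s_0}_{\infty,r}$ when $r>N$.

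Take local coordinates $z_j$, and put $x_j=\mathrm{Re}\,z_j$ and $x_0=x_1+\dots+x_n$. Let $\chi\ge0$ be a nonzero test function in the chart, and put $v_{j,\lambda}=\chi\cos(\lambda x_j)$. Then
\[
dd^cv_{j,\lambda}=-\lambda^2v_{j,\lambda}\,dx_j\wedge d^cx_j+O(\lambda),
\]
and the constant Fourier coefficient of $\prod_{j=0}^n\cos(\lambda x_j)$ is $2^{-n}$. Hence
\begin{equation}\label{oscillation}
I(v_{0,\lambda},\dots,v_{n,\lambda})=c\lambda^{2n}+O(\lambda^{2n-1}),\qquad c\ne0 .
\end{equation}
Let $\lambda_0,\dots,\lambda_n$ be powers of $2$, not all equal, with maximum $\mu$. Every phase $\sum\pm\lambda_jx_j$ then has gradient at least $\mu/2$. Repeated integration by parts gives $I(v_{0,\lambda_0},\dots,v_{n,\lambda_n})=O(\mu^{-1})$. So the functions $u_j=\sum_{k=1}^K2^{-ks_0}v_{j,2^k}$ satisfy $I(u_0,\dots,u_n)=cK+O(1)$. By \eqref{besov}, their norms in $B^{s_0}_{\infty,r}$ are $O(K^{1/r})$. Boundedness of $I$ therefore forces $r\le N$.

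(2) We repeat Section \ref{seminorm} with $E^p(X)$ in place of $E^p$, and with $\omega$ as the only test metric. Then \eqref{duality} holds by construction, and completion as in Section \ref{construction} gives an intersection space $V$. In this setting $\|u\|_1\le C\|u\|_{L^1}$, so
\[
\|u\|_V\le C\,\|u\|_{C^2}^{n/N}\,\|u\|_{L^1}^{1/N}.
\]
We show that no intersection space contains both $V$ and $\B^1(X)$.

Choose complex sections $\sigma,\sigma_0$ of a multiple of $H$, and a small chart centered at $0$ on which $\|\sigma_0\|$ is bounded below and $z_n=\sigma/\sigma_0$. Let $u_n$ be a regularized maximum of $\log(\|\sigma\|^2+\lambda^{-2}\|\sigma_0\|^2)$ and $-3\log\lambda$. By \eqref{psh}, $\|u_n\|_X\le C\log\lambda$. In the chart, for large $\lambda$,
\[
dd^cu_n=dd^c\log(|z_n|^2+\lambda^{-2})+O(1).
\]
For $0\le j<n$, put $u_j=\beta(\lambda z_n)\,v_{j,\lambda}(z_1,\dots,z_{n-1})$. Here $\beta\ge0$ is a nonzero test function, and the $v_{j,\lambda}$ are the functions above in $n-1$ variables. We have $\|u_j\|_{C^2}\le C\lambda^2$ and $\|u_j\|_{L^1}\le C\lambda^{-2}$, so $\|u_j\|_V\le C\lambda^{2(n-1)/N}$.

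The integral of $\beta(\lambda z_n)^n\,dd^c\log(|z_n|^2+\lambda^{-2})$ over $\mathbb C$ is positive and independent of $\lambda$. By \eqref{oscillation} in dimension $n-1$, the first term of $dd^cu_n$ contributes $c'\lambda^{2(n-1)}(1+o(1))$ to $I(u_0,\dots,u_n)$, with $c'\ne0$. The bounded term contributes $O(\lambda^{2(n-1)-2})$. In a space containing both $V$ and $\B^1(X)$, the product of the norms of the $u_j$ is $O(\lambda^{2(n-1)n/N}\log\lambda)$. For $n\ge2$ this is $o(\lambda^{2(n-1)})$, so $I$ is unbounded on that space. \fin

\section{Appendix: closed forms with smooth direct image}

We prove Lemma \ref{classes}. The case $r=0$ is clear, so let $r\ge1$. Let $\mathcal E^{i,j}$ be the sheaf of smooth $(i,j)$-forms on $X$. Consider the complex $\mathcal L^\bullet$ with
\[
\mathcal L^k=\bigoplus_{\substack{i+j=k\\ i,j<r}}\mathcal E^{i,j}\quad(k\le2r-2),\qquad
\mathcal L^{k}=\bigoplus_{\substack{i+j=k+1\\ i,j\ge r}}\mathcal E^{i,j}\quad(k\ge2r-1).
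\]
Its differential is $\partial\bar\partial$ in degree $2r-2$, and is induced by $d$ in the other degrees. The cohomology of its global sections in degree $2r-1$ is the space of closed $(r,r)$-forms modulo $\partial\bar\partial$-exact ones. By the $\partial\bar\partial$-lemma, this is $H^{r,r}(X,\mathbb C)$. The holomorphic and antiholomorphic forms give a subcomplex
\[
\mathcal S^\bullet:\quad\mathcal O+\ov{\mathcal O}\to\Omega^1\oplus\ov\Omega{}^1\to\dots\to\Omega^{r-1}\oplus\ov\Omega{}^{r-1}\to0 ,
\]
and its inclusion in $\mathcal L^\bullet$ is a quasi-isomorphism (\cite{Dem}, Chapter VI, Section 12; \cite{Sch}, Section 4).

\medskip
\noindent\textbf{Proof} of Lemma \ref{classes}: As $f$ is finite, the direct image of sheaves is exact. So $f_*\mathcal S^\bullet\to f_*\mathcal L^\bullet$ is a quasi-isomorphism. Let $\mathcal G^\bullet\subset f_*\mathcal L^\bullet$ be the subcomplex of forms whose direct image, as a current, is smooth. The direct image of a holomorphic form is a $\bar\partial$-closed current of type $(i,0)$, hence is holomorphic. So $\mathcal G^\bullet$ contains $f_*\mathcal S^\bullet$, and
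\[
\mathbb H^{2r-1}(Y,\mathcal G^\bullet)\longrightarrow\mathbb H^{2r-1}(Y,f_*\mathcal L^\bullet)
\]
is surjective. Both complexes consist of $C^\infty_Y$-modules, so their hypercohomology is computed by global sections. Thus every class in $H^{r,r}(X,\mathbb C)$ contains a closed form with smooth direct image. For a real class, we take the real part of that form. \fin

\end{document}
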